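\documentclass[leqno,11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Weak Brill-Noether on K3 surfaces via Mukai's two-form}
\author{Claude}
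\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex K3 surface whose Picard group is generated by an ample class $H$ of degree $2n$, and let $\bv=(r,dH,a)$ be a Mukai vector with $r\geq 2$ and $d>0$. Coskun, Nuer and Yoshioka proved by Bridgeland wall-crossing that the general semistable sheaf of class $\bv$ has at most one nonzero cohomology group whenever $n\geq r$, or $a\leq 1$, or $d\geq r\lfloor r/n\rfloor+2$. This leaves finitely many exceptions in each rank. We give a short proof of their theorem, in a slightly stronger form. It uses only Gieseker stability and the additivity of Mukai's two-form in exact sequences.
\end{abstract}

\maketitle

\section{Introduction}

The Brill-Noether theory of a moduli space of sheaves starts with the cohomology of its general member. On a curve, this is dictated by the Euler characteristic. On a surface it need not be, and the question has been studied one class of surfaces at a time (see \cite{CHN} for a survey). For K3 surfaces of Picard rank one, sheaves whose determinant is the ample generator were treated by Markman \cite{Mar} and Yoshioka \cite{Yos}. Coskun, Nuer and Yoshioka \cite{CNY} handled arbitrary determinants using Bridgeland stability, and Liu \cite{Liu} developed that method into an algorithm for the cohomology of spherical bundles. In this paper we prove the main theorem of \cite{CNY} by a direct argument with coherent sheaves.

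\subsection*{Weak Brill-Noether}
Throughout, $X$ is a complex K3 surface with $\Pic(X)=\ZZ H$, where $H$ is ample and $H^2=2n$. We write $M_H(\bv)$ for the moduli space of Gieseker semistable sheaves of class $\bv$. The vector $\bv$ satisfies \emph{weak Brill-Noether} if all the sheaves parameterized by some dense open subset of $M_H(\bv)$ have at most one nonzero cohomology group.

\begin{Thm}[{\cite[Theorem 1.1]{CNY}}]\label{thm:CNY}
Consider Mukai vectors $\bv=(r,dH,a)$ with $\bv^2\geq-2$, $r\geq 2$ and $d>0$.
\begin{enumerate}
\item For fixed $r$, weak Brill-Noether fails for only finitely many tuples $(n,r,d,a)$.
\item Weak Brill-Noether holds if $n\geq r$.
\item Weak Brill-Noether holds if $a\leq 1$.
\item Weak Brill-Noether holds if $d\geq r\left\lfloor\frac rn\right\rfloor+2$.
\end{enumerate}
\end{Thm}

All four parts follow in a few lines from the next statement.

\begin{Thm}\label{thm:main}
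Suppose that $\bv=(r,dH,a)$, with $r,d>0$, fails weak Brill-Noether. Then $a\geq 2$, and there is a Mukai vector $\bv_1=(r_1,d_1H,a_1)$ with $\bv_1^2=-2$ and $r_1,d_1>0$ such that
\begin{equation}\label{eq:main}
m:=r_1d-rd_1>0\qquad\text{and}\qquad r_1^2+nd_1m\leq r.
\end{equation}
\end{Thm}

\begin{Rem}
The wall-crossing in \cite{CNY} also produces a spherical class, and the notation $m$ is taken from there. The estimate obtained in \cite[\S8]{CNY} is $nd_1m<2r$, and a case analysis is needed to pass from it to parts (2) and (4). The inequality \eqref{eq:main} gives these parts immediately, and it allows $\lfloor r/n\rfloor$ to be replaced by $\lfloor (r-1)/n\rfloor$ in part (4). We do not address the further results of \cite{CNY} on global generation and on the classification of the exceptions.
\end{Rem}

\begin{Ex}
Two examples from \cite{CNY} show that both conclusions of Theorem \ref{thm:main} are sharp. If $f\colon X\to\mathbb{P}^{n+1}$ is given by $|H|$, then $f^*T\mathbb{P}^{n+1}$ is a rigid stable bundle with $r=n+1$, $d=n+2$ and $h^0,h^1\neq0$. Here $\bv_1=\bv(\OO_X(H))$ gives equality in \eqref{eq:main}. For $n=1$, the vector $(5,3H,2)$ fails weak Brill-Noether and has $a=2$.
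\end{Ex}

\subsection*{The strategy}
Let $E$ be the generic stable sheaf of class $\bv$. An unexpected class in $H^1(E)$ gives a nonsplit extension $F$ of $E$ by $\OO_X$, and an unexpected section gives a quotient $F=E/\OO_X$. In either case, we break $F$ into stable factors $F_1,\dots,F_s$. As $E$ moves, so do the $F_i$, and Mukai's two-form for $E$ is the sum of the two-forms for the $F_i$. Since the form for $E$ is nondegenerate, comparing ranks yields
\[
\dim\Ext^1(E,E)\leq\sum_i\dim\Ext^1(F_i,F_i).
\]
The stability of $E$ keeps the slopes of the $F_i$ close to that of $E$. Theorem \ref{thm:main} is an arithmetic consequence of these two facts.

The proof in \cite{CNY} rests on the classification of totally semistable walls \cite{BM}, on a Fourier-Mukai isomorphism of moduli spaces \cite{MYY}, and on a reduction to the largest value of $a$ by elementary modifications. We use none of these. Nor do we use the theorems on the nonemptiness and irreducibility of $M_H(\bv)$.

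Each of our two ingredients has a history. Turning a class in $H^1$ into an extension and then destabilizing it is the method of Mumford and Reider (see \cite{Rei}). On K3 surfaces, extensions and quotients by $\OO_X$ are the basic tool of \cite{Mar,Yos}, and Kimura and Yoshioka \cite{KY} studied the associated reflection for small $a$, with results close to part (3). Bounding a dimension by the rank of a two-form goes back to Mumford \cite{Mum}. O'Grady \cite{OG} applied this idea to Mukai's form in his work on $c_2$ in the Chow group, and the inequality above is an infinitesimal counterpart of the properties of his filtration (see also \cite{SYZ}). Our contribution is to apply it to the factors of $F$ and to extract Theorem \ref{thm:main}.

\subsection*{Organization of the paper}
Section \ref{sec:background} recalls the standard facts that we need. Section \ref{sec:generic} proves the inequality above, and Section \ref{sec:factors} bounds the invariants of the $F_i$. Section \ref{sec:consequences} combines the two and proves the theorems.

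\section{Background results}\label{sec:background}

In this section, we fix notation and recall some facts about stable sheaves, for which our reference is \cite{HL}. If $k\supset\CC$ is an algebraically closed field, then $\Pic(X_k)=\ZZ H$, because the Picard scheme of $X$ is discrete. The first two subsections apply to $X_k$ as well as to $X$.

\subsection{Mukai vectors}
The Mukai vector of a coherent sheaf $G$ is
\[
\bv(G)=(\rk G,\ c_1(G),\ \rk G+\ch_2(G))=(r,dH,a).
\]
It is additive in exact sequences, $\bv(\OO_X)=(1,0,1)$, and $\chi(G)=r+a$. We have $\bv(G)^2=2nd^2-2ra=-\chi(G,G)$. Set
\[
\delta(G):=\tfrac12\bv(G)^2+1=nd^2+1-ra.
\]

\subsection{Gieseker stability and stable factors}
Stability always means Gieseker stability. If $r>0$, the \emph{slope} of $G$ is $d/r$. Reduced Hilbert polynomials of torsion-free sheaves are ordered like the pairs
\[
\nu(G):=(d/r,\ a/r)
\]
in the lexicographic order. Those of one-dimensional sheaves are ordered like the numbers $a/d$. A nonzero map $G\to G'$ of torsion-free stable sheaves is an isomorphism unless $\nu(G)<\nu(G')$ \cite[Proposition 1.2.7]{HL}. By Serre duality, a semistable sheaf of positive slope therefore has $H^2=0$. A stable sheaf is simple, so Serre duality also gives
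\begin{equation}\label{eq:delta}
2\delta(G)=\dim\Ext^1(G,G)\geq0\qquad\text{for $G$ stable.}
\end{equation}

Let $F$ be a nonzero sheaf without zero-dimensional subsheaves. Take the Harder-Narasimhan filtrations of its torsion subsheaf and of its torsion-free quotient, and refine them by Jordan-H\"older filtrations. We call the successive quotients $F_1,\dots,F_s$ the \emph{stable factors} of $F$. Thus $F_1$ is a subsheaf of $F$ and $F_s$ is a quotient. The one-dimensional factors precede the torsion-free ones, and within each group the reduced Hilbert polynomials are nonincreasing.

\subsection{Mukai's two-form}
Let $T$ be a smooth affine complex variety, let $t\in T$ be a closed point, and let $\GG$ be a $T$-flat coherent sheaf on $T\times X$. The Kodaira-Spencer map $\kappa\colon T_tT\to\Ext^1(\GG_t,\GG_t)$ defines a bilinear form on $T_tT$:
\[
\tau_{\GG}(x,y):=\tr\big(\kappa(x)\circ\kappa(y)\big)\in H^2(X,\OO_X)\cong\CC.
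\]
Its rank is at most $\dim\Ext^1(\GG_t,\GG_t)$. By Serre duality, equality holds if $\kappa$ is an isomorphism.

\begin{Thm}[{Mukai \cite{Muk}; see \cite[Chapters 4 and 10]{HL}}]\label{thm:Mukai}
The stable locus $M^s_H(\bv)\subset M_H(\bv)$ is smooth. \'Etale locally it carries a universal family, whose Kodaira-Spencer map is an isomorphism at every point.
\end{Thm}

Up to a constant, $\tau_\GG$ is a K\"unneth component of $\ch_2(\GG)$ in Hodge cohomology, so it is additive. We recall the direct verification.

\begin{Lem}\label{lem:additive}
If $0\to\GG'\to\GG\to\GG''\to0$ is an exact sequence of $T$-flat sheaves, then $\tau_\GG=\tau_{\GG'}+\tau_{\GG''}$.
\end{Lem}

\begin{proof}
Resolve the sequence by a short exact sequence $0\to V'\to V\to V''\to0$ of finite complexes of vector bundles. Over the members $T\times U_\alpha$ of an affine cover, choose connections $\nabla_\alpha$ on the terms of $V$ that preserve $V'$. The Atiyah class of $\GG$ is represented by the \v{C}ech cocycle formed by the differences $\nabla_\alpha-\nabla_\beta$ and the commutators of the $\nabla_\alpha$ with the differential. Restricting to $\{t\}\times X$ and contracting with $x$ gives $\kappa(x)$ \cite[\S10.1]{HL}. The cocycles for $\kappa(x)$ and $\kappa(y)$ are thus block triangular, and their diagonal blocks are the corresponding cocycles for $\GG'$ and $\GG''$. The trace of their product is the sum of the traces of its two diagonal blocks.
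\end{proof}

\section{An inequality for the generic sheaf}\label{sec:generic}

In this section, we prove the only property of the generic sheaf that we will use.

\begin{Def}
Let $S$ be an irreducible variety, \'etale over $M^s_H(\bv)$, that carries a universal family $\EE$. Let $k$ be an algebraic closure of $\CC(S)$. The pullback of $\EE$ to $X_k$ is a stable sheaf, which we call a \emph{generic sheaf} of class $\bv$.
\end{Def}

\begin{Prop}\label{prop:key}
Let $E$ be a generic sheaf. Suppose that $[E]=\sum_i c_i[G_i]$ in the Grothendieck group of coherent sheaves on $X_k$, where $c_i\in\ZZ$ and the $G_i$ are stable. Then
\[
\delta(E)\leq\sum_i\delta(G_i).
\]
\end{Prop}

\begin{proof}
The relation follows from finitely many short exact sequences, and these are defined over a finite extension of $\CC(S)$. Hence all the sheaves and maps involved extend to $T\times X$, for some variety $T$ that is dominant and generically finite over $S$. We may take the extension of $E$ to be the pullback $\EE_T$. After shrinking $T$, we may assume that $T$ is affine and \'etale over $S$, that the sheaves are $T$-flat, and that the sequences are exact. Since stability is open \cite[Proposition 2.3.1]{HL}, we may also assume that the extension $\GG_i$ of $G_i$ has stable fibers.

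At a closed point of $T$, Lemma \ref{lem:additive} gives $\tau_{\EE_T}=\sum_i c_i\tau_{\GG_i}$. By Theorem \ref{thm:Mukai} and \eqref{eq:delta}, the left side has rank $2\delta(E)$, and $\tau_{\GG_i}$ has rank at most $2\delta(G_i)$. The rank of a sum of bilinear forms is at most the sum of their ranks.
\end{proof}

\section{Extensions and quotients by $\OO_X$}\label{sec:factors}

In this section, $E$ is any stable sheaf on $X_k$ with $\bv(E)=(r,dH,a)$ and $r,d>0$. We write $\OO$ for the structure sheaf, $\mu=d/r$ and $\delta=\delta(E)$. For the stable factors $F_1,\dots,F_s$ of a sheaf $F$, we write $\bv(F_i)=(r_i,d_iH,a_i)$ and $\delta_i=\delta(F_i)\geq0$.

\subsection{Extensions}
If $H^1(E)\neq0$, then by Serre duality there is a nonsplit extension
\begin{equation}\label{eq:extension}
0\to\OO\to F\to E\to0.
\end{equation}
The sheaf $F$ is torsion-free and $\bv(F)=(r+1,dH,a+1)$. Set $m_i=r_id-rd_i$, so that $\sum_i m_i=d$.

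\begin{Lem}\label{lem:extension}
The stable factors of the sheaf $F$ in \eqref{eq:extension} have the following properties.
\begin{enumerate}
\item $r_i,d_i\geq1$ and $m_i\geq0$.
\item If $m_i=0$, then $\delta_i\geq1$.
\item $a_i<2n\mu d_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We have $r_i\geq 1$ because $F$ is torsion-free. Suppose that $d_s\leq0$. Then $\Hom(E,F_s)=0$, so the composition $\OO\to F\to F_s$ is nonzero. It is not an isomorphism, since \eqref{eq:extension} does not split. Hence $\nu(F_s)>\nu(\OO)=(0,1)$, which means that $d_s=0$ and $a_s>r_s$. But then $\delta_s=1-r_sa_s<0$, which is impossible. Thus $d_s>0$, and as $F_s$ has the smallest slope, every $d_i$ is positive.

In particular $\Hom(F_1,\OO)=0$, so the composition $F_1\to F\to E$ is nonzero. Again it is not an isomorphism, so
\begin{equation}\label{eq:nu}
\nu(F_i)\leq\nu(F_1)<\nu(E)\qquad\text{for all $i$.}
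\end{equation}
Comparing slopes gives $m_i\geq0$.

(2) Suppose that $m_i=0$. Since $\sum_j m_j>0$, there is another factor, so $r_i\leq r$. By \eqref{eq:nu}, we have $a_i/r_i<a/r$. Subtracting $n\mu^2$ from both sides gives
\[
\frac{1-\delta_i}{r_i^2}<\frac{1-\delta}{r^2}\leq\frac1{r_i^2}.
\]
Hence $\delta_i>0$.

(3) If $\delta_i\geq1$, then $a_i\leq nd_i^2/r_i\leq n\mu d_i$. If $\delta_i=0$, then $d_i/r_i<\mu$ by (2), and therefore $a_i=(nd_i^2+1)/r_i\leq 2nd_i^2/r_i<2n\mu d_i$.
\end{proof}

\subsection{Quotients}
If $H^0(E)\neq0$, then a nonzero section gives an exact sequence
\begin{equation}\label{eq:quotient}
0\to\OO\to E\to F\to0
\end{equation}
with $\bv(F)=(r-1,dH,a-1)$. The sheaf $F$ has no zero-dimensional subsheaf $Z\neq0$. Indeed, $\Ext^1(Z,\OO)=H^1(Z)^\vee=0$, so such a subsheaf would lift to the torsion-free sheaf $E$.

\begin{Lem}\label{lem:quotient}
The stable factors of the sheaf $F$ in \eqref{eq:quotient} satisfy
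\[
d_i\geq1,\qquad \mu r_i\leq d_i,\qquad a_i\leq 2n\mu d_i+r_i.
\]
\end{Lem}

\begin{proof}
The first two inequalities are clear if $r_i=0$. If $r_i>0$, they hold because the slope of $F_i$ is at least that of $F_s$, which is a quotient of $E$. The nonnegative numbers $d_i-\mu r_i$ add up to $\mu$, so
\[
d_i\leq\mu(r_i+1).
\]
If $r_i>0$, this gives $d_i/r_i\leq2\mu$, and so $a_i\leq(nd_i^2+1)/r_i\leq2n\mu d_i+r_i$.

If $r_i=0$, then $r_1=0$ as well, and $d_1\leq\mu$. The preimage of $F_1$ in $E$ is torsion-free of rank one, hence stable, and its Mukai vector is $(1,d_1H,a_1+1)$. By \eqref{eq:delta}, $a_1\leq nd_1^2$. Therefore $a_i/d_i\leq a_1/d_1\leq nd_1\leq n\mu$.
\end{proof}

\section{Consequences of Proposition \ref{prop:key}}\label{sec:consequences}

In this section, we keep the notation of Section \ref{sec:factors} and take $E$ to be a generic sheaf. In both \eqref{eq:extension} and \eqref{eq:quotient} we have $[E]=\sum_i[F_i]\mp[\OO]$. Since $\delta(\OO)=0$, Proposition \ref{prop:key} gives
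\begin{equation}\label{eq:key}
\delta\leq\delta_1+\dots+\delta_s.
\end{equation}

\subsection{Bounds on $n$ and $d$}

\begin{Prop}\label{prop:nd}
If $r+a\geq0$ and $H^1(E)\neq0$, then some stable factor of the extension \eqref{eq:extension} satisfies $\delta_i=0$, $m_i>0$ and $r_i^2+nd_im_i\leq r$.
\end{Prop}

\begin{proof}
If $s=1$, then $\delta_1=\delta-(r+a+1)<\delta$, contrary to \eqref{eq:key}. Hence $s\geq2$, and $r_i\leq r$ for all $i$. Set
\[
e_i:=\delta_i+ra_i-ndd_i-r_i.
\]
By \eqref{eq:key},
\[
\sum_i e_i=\sum_i\delta_i+r(a+1)-nd^2-(r+1)=\sum_i\delta_i-\delta\geq0.
\]
Substituting $r_ia_i=nd_i^2+1-\delta_i$ and $r_id=rd_i+m_i$, we find
\begin{equation}\label{eq:e}
r_ie_i=r-r_i^2-nd_im_i-(r-r_i)\delta_i.
\end{equation}
In particular,
\begin{equation}\label{eq:nonrigid}
\delta_i\geq1\quad\Longrightarrow\quad r_ie_i\leq r_i-r_i^2-nd_im_i\leq-nd_im_i.
\end{equation}
By Lemma \ref{lem:extension}(2) and \eqref{eq:nonrigid}, every index with $m_i=0$ has $e_i\leq0$. There are indices with $m_i>0$, since $\sum_i m_i=d$, and one of them must therefore have $e_i\geq0$. For this index, \eqref{eq:nonrigid} forces $\delta_i=0$, and \eqref{eq:e} is then the desired inequality.
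\end{proof}

\subsection{Small values of $a$}
Let $F$ be as in \eqref{eq:extension} or \eqref{eq:quotient}. We sort its factors by the sign of $a_i$. Put
\[
P=\{i\mid a_i>0\},\qquad N=\{i\mid a_i\leq0\},\qquad p=|P|,\qquad q=|N|.
\]
A subscript $P$ or $N$ denotes the sum over that set; for example, $r_P=\sum_{i\in P}r_i$.

\begin{Lem}\label{lem:PN}
We have
\begin{equation}\label{eq:PN}
2nd_Pd_N+\sum_{i\in P}r_ia_i+r_Na_N+(p-1)^2+(q-1)^2\leq ra+1.
\end{equation}
\end{Lem}

\begin{proof}
Since every $d_i$ is at least $1$,
\[
\sum_{i\in P}(nd_i^2+1)\leq nd_P^2-p(p-1)+p=nd_P^2+1-(p-1)^2,
\]
and similarly for $N$. Moreover $\sum_{i\in N}r_ia_i\geq r_Na_N$, because $r_i\leq r_N$ and $a_i\leq0$ for $i\in N$. Thus \eqref{eq:key} implies
\[
n(d_P+d_N)^2+1-ra\leq nd_P^2+nd_N^2+2-(p-1)^2-(q-1)^2-\sum_{i\in P}r_ia_i-r_Na_N,
\]
which is \eqref{eq:PN}.
\end{proof}

\begin{Prop}\label{prop:a}
If $-r\leq a\leq1$, then $H^1(E)=0$.
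\end{Prop}

\begin{proof}
Otherwise, take $F$ as in \eqref{eq:extension}, so that $r_P+r_N=r+1$ and $a_P+a_N=a+1$. If $P$ is empty, then \eqref{eq:PN} gives $(r+1)(a+1)\leq ra$, contradicting $r+a\geq0$. So $P$ is nonempty. We claim that
\[
2nd_Pd_N\geq(r_N-1)a_P+1\qquad\text{and}\qquad\sum_{i\in P}r_ia_i\geq r_P+a_P-p.
\]
The second inequality is the sum of the inequalities $(r_i-1)(a_i-1)\geq0$ for $i\in P$. The first is clear if $N$ is empty. If not, then $m_N\leq d$ by Lemma \ref{lem:extension}(1), that is, $\mu(r_N-1)\leq d_N$. Lemma \ref{lem:extension}(3) now gives $(r_N-1)a_P\leq d_Na_P/\mu<2nd_Pd_N$, which proves the claim.

Substituting both inequalities into \eqref{eq:PN}, we obtain
\[
r_N(a+1)+r_P+(p-1)(p-2)+(q-1)^2\leq(r_P+r_N-1)a+1,
\]
or equivalently
\[
(r_P-1)(1-a)+(p-1)(p-2)+r_N+(q-1)^2\leq0.
\]
All four terms are nonnegative. The third is positive if $q>0$, and the fourth is positive if $q=0$. This is a contradiction.
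\end{proof}

\begin{Prop}\label{prop:negative}
If $r+a<0$, then $H^0(E)=0$.
\end{Prop}

\begin{proof}
Otherwise, take $F$ as in \eqref{eq:quotient}, so that $r_P+r_N=r-1$ and $a_P+a_N=a-1$. By Lemma \ref{lem:quotient},
\[
2nd_Pd_N\geq 2n\mu d_Pr_N\geq(a_P-r_P)r_N.
\]
Substituting this into \eqref{eq:PN} and dropping nonnegative terms, we obtain
\[
r_N(a-1-r_P)\leq(r_P+r_N+1)a+1,
\]
that is, $(r_P+1)(-a-r_N)\leq1$. This is impossible, since $-a\geq r+1\geq r_N+2$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $j=1$ if $r+a\geq0$, and $j=0$ otherwise. A semistable sheaf of class $\bv$ has $H^2=0$, so it has at most one nonzero cohomology group if its $H^j$ vanishes. Let $W\subset M_H(\bv)$ be the set of points all of whose representatives have $H^j=0$. By semicontinuity, its complement is the image of a closed invariant set under the GIT quotient map that defines $M_H(\bv)$. Hence $W$ is open, and by hypothesis it is not dense. Note that a point lies in $W$ as soon as its stable factors have $H^j=0$.

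Choose a point outside the closure of $W$, and represent it by a direct sum $E_1\oplus\dots\oplus E_l$ of stable sheaves. Since $\nu(E_i)=(d/r,a/r)$, we have $\bv(E_i)=\lambda_i\bv$ with $0<\lambda_i\leq1$. Let $S_i$ be an irreducible \'etale neighborhood of $E_i$ in $M_H^s(\lambda_i\bv)$ that carries a universal family. Taking direct sums defines a morphism $S_1\times\dots\times S_l\to M_H(\bv)$ whose image contains the chosen point. If the generic sheaves of all the $S_i$ had $H^j=0$, then by semicontinuity this morphism would send a dense open set into $W$, which is a contradiction.

Hence, for some $0<\lambda\leq1$, a generic sheaf of class $\lambda\bv$ has $H^j\neq0$. Its Euler characteristic is $\lambda(r+a)$, so $j=1$ by Proposition \ref{prop:negative}. Proposition \ref{prop:a} gives $\lambda a\geq2$, so $a\geq2$. Proposition \ref{prop:nd} and Lemma \ref{lem:extension}(1) give a vector $(r_1,d_1H,a_1)$ of square $-2$ with $r_1,d_1>0$ such that $m=r_1d-rd_1$ satisfies
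\[
\lambda m>0\qquad\text{and}\qquad r_1^2+nd_1\lambda m\leq\lambda r.
\]
Dividing by $\lambda$ and using $\lambda\leq1$, we obtain \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CNY}]
Suppose that $\bv$ fails weak Brill-Noether, and apply Theorem \ref{thm:main}. Then $a\geq2$, which proves (3). Next, $n\leq nd_1m\leq r-1$, which proves (2). Since $(rd_1-1)(m-1)\geq0$, we also have
\[
d\leq r_1d=rd_1+m\leq rd_1m+1\leq r\left\lfloor\frac{r-1}{n}\right\rfloor+1,
\]
which proves (4). For fixed $r$, these inequalities bound $n$ and $d$. Finally, $2\leq a\leq(nd^2+1)/r$ because $\bv^2\geq-2$. This proves (1).
\end{proof}

\end{document}
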